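\documentclass[journal,draftclsnofoot,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of the Hybrid Tradeoff for Two-Dimensional Multi-Access Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers two-dimensional (2D) multi-access coded caching (MACC), in which users and cache-nodes lie on a cyclic $K_1\times K_2$ grid and every user reads an $L\times L$ square of cache-nodes. The main theorem of Zhang, Wan, Cheng and Caire gives an achievable memory-load tradeoff for this network in terms of any placement delivery array (PDA) satisfying five conditions. Its proof nests one class of one-dimensional MACC schemes inside another. We give a short, self-contained proof that constructs no array. Packets are labelled by words, and a user finds the multicast message it needs by writing its own column into the label of the missing packet. One formula describes all messages, and one inequality shows that they are decodable. A counting argument then covers all admissible PDAs at once, and shows that the fifth condition can be dropped from the theorem.
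\end{abstract}

\begin{IEEEkeywords}
Coded caching, multi-access coded caching, two-dimensional (2D) network, placement delivery array (PDA).
\end{IEEEkeywords}

\section{Introduction}
Coded caching lets one broadcast packet serve several users, each of which cancels the unwanted terms with content stored in advance. For $K$ users with private caches of $M$ files and a library of $N$ files, the scheme of Maddah-Ali and Niesen (MN)~\cite{MN} has load $\frac{K-t}{t+1}$ whenever $t=KM/N$ is an integer. Yan {\it et al.}~\cite{YCTC} introduced the \emph{placement delivery array} (PDA) as a common description of such schemes. Two examples are relevant here: the MN PDA, which represents the MN scheme, and the Partition PDA~\cite{YCTC,CJYT}.

\subsection{One-Dimensional Multi-access Caching}
In the one-dimensional (1D) multi-access coded caching (MACC) model of Hachem {\it et al.}~\cite{JHNS}, the caches form a cycle of length $K$ and each user reads $L$ consecutive ones. The load $\frac{K-tL}{t+1}$ was obtained in~\cite{JHNS} when $L$ divides $K$. Cheng {\it et al.}~\cite{CWLZC} removed the divisibility requirement by a transformation that stretches every star of a suitable PDA over $L$ users. Wan {\it et al.}~\cite{WWCC} recently determined the optimal delivery for the resulting placement.

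\subsection{Two-Dimensional Multi-access Caching}
Zhang, Wan, Cheng and Caire~\cite{ZWCC} formulated the two-dimensional (2D) model on a $K_1\times K_2$ grid. Their main result, the \emph{hybrid scheme}~\cite[Theorem~4]{ZWCC}, needs no divisibility assumption. Its proof applies the transformation of~\cite{CWLZC} to a given PDA in the vertical direction and to a Partition PDA in the horizontal direction. The outcomes are nested into three arrays, the last of which is filled by two separate rules and verified with the help of two further lemmas. Later work has treated multiple antennas on the same grid~\cite{NPR} and other access topologies~\cite{CWEC,YWCYQC}. We know of no other proof of the hybrid theorem.

\subsection{Contribution and Paper Organization}
We prove the hybrid theorem from first principles, in two steps.
\begin{itemize}
\item We give a \emph{direct scheme} whose packets are labelled by words. A blank in a word is treated as one more letter. Then adding an element to a subset, as in~\cite{MN}, and replacing a coordinate of a vector, as in~\cite{YCTC,CJYT}, become the same operation. Hence all messages are given by one formula and checked by one argument. Neither the 1D transformation theorem nor the Partition PDA is invoked.
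\item We observe that no admissible PDA gives a smaller load than the direct scheme. Thus the PDA in the theorem never has to be transformed, and Condition C5 of~\cite{CWLZC,ZWCC} becomes unnecessary.
\end{itemize}
Up to a renaming of packets, the direct scheme is the one that~\cite{ZWCC} obtains from the MN PDA, and its stretching of letters over $L$ rows is the idea of~\cite{CWLZC}. The count in the second step is a standard property of PDAs~\cite{YCTC}. What we contribute is the proof.

Section~\ref{sec-pre} recalls PDAs and Section~\ref{sec-model} specifies the network. Section~\ref{sec-main} states the results and deduces the hybrid theorem from the direct scheme, which is established in Section~\ref{sec-proof}. Section~\ref{sec-con} concludes. The Appendix compares subpacketizations and is not needed for either theorem.

\subsection*{Notations}
\begin{itemize}
\item $[a]:=\{1,\ldots,a\}$ and $[a:b):=\{a,\ldots,b-1\}$. The integers modulo $q$ are written $\mathbb{Z}_q$, and $\oplus$ is the bitwise XOR.
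\item A word $\mathbf{w}$ has letters $w_1,w_2,\ldots$. Replacing its $k^{\text{th}}$ letter by $y$ gives the word $\mathbf{w}[k\leftarrow y]$.
\end{itemize}

\section{Preliminaries on Placement Delivery Arrays}
\label{sec-pre}
PDAs enter only as the hypothesis of the hybrid theorem.
\begin{definition}(\cite{YCTC})
A $(K',F',Z',S')$ PDA is an $F'\times K'$ array $\mathbf{P}$ with entries in $\{*\}\cup[S']$ such that
\begin{itemize}
\item C1. every column contains $Z'$ stars;
\item C2. every integer of $[S']$ is used;
\item C3. if two distinct entries $\mathbf{P}(j_1,k_1)$ and $\mathbf{P}(j_2,k_2)$ hold the same integer, then $\mathbf{P}(j_1,k_2)=\mathbf{P}(j_2,k_1)=*$. \hfill$\square$
\end{itemize}
\end{definition}
For a given $t$, the papers~\cite{CWLZC,ZWCC} also require that
\begin{itemize}
\item C4. every row contains $t$ stars,
\end{itemize}
together with a Condition C5 on the positions of equal integers, which is recalled in the Appendix.

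\section{System Model: 2D Multi-access Coded Caching}
\label{sec-model}
The $(K_1,K_2,L,M,N)$ 2D MACC system of~\cite{ZWCC} has a server with files $W_1,\ldots,W_N$ of equal, sufficiently large size. Throughout, $K_1\geq K_2>L$ and $K:=K_1K_2$. At each point $(x,y)\in\mathbb{Z}_{K_1}\times\mathbb{Z}_{K_2}$ (row $x$, column $y$) there are a user $U_{x,y}$ and a cache-node $C_{x,y}$ of capacity $M$ files. User $U_{x,y}$ has no storage, but reads for free the $L^2$ cache-nodes
\begin{equation}
\label{eq-access}
C_{x-a,\,y-b},\qquad a,b\in[0:L).
\end{equation}
\begin{itemize}
\item {\bf Placement phase:} The files are cut into $F$ equal packets each, where $F$ is called the subpacketization. The cache-nodes are filled before the demands are known.\footnote{As in the baseline scheme of~\cite{ZWCC}, cache-nodes may hold coded packets. We use this only at $M=N/L^2$.}
\item {\bf Delivery phase:} Each user $U_{x,y}$ asks for a file $W_{d(x,y)}$. The server broadcasts packets without error, and every user must recover its file from the broadcast and the cache-nodes in~\eqref{eq-access}.
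\end{itemize}
The pair $(M,R)$ is \emph{achievable} if some scheme broadcasts at most $RF$ packets for every demand, that is, if its load is at most $R$.

\section{Main Results}
\label{sec-main}
\subsection{The Direct Scheme and the Hybrid Theorem}
\begin{theorem}(\emph{Direct Scheme})
\label{th-direct}
For every $t\in[\lfloor K_1/L\rfloor]$, the 2D MACC system admits a scheme with uncoded placement and
\begin{equation}
\label{eq-direct}
(M,R)=\left(\frac{Nt}{K_1K_2},\ L(K_2-L)+\frac{K_2(K_1-tL)}{t+1}\right).
\end{equation}
\hfill$\square$
\end{theorem}
The proof is in Section~\ref{sec-proof}. The main theorem of~\cite{ZWCC} follows at once.

\begin{theorem}(\emph{Hybrid Theorem}, \cite[Theorem~4]{ZWCC} without Condition C5)
\label{th-hybrid}
Let $t\in[\lfloor K_1/L\rfloor]$ and $K'=K_1-t(L-1)$. For any $(K',F',Z',S')$ PDA satisfying C1--C4, the point
\begin{equation}
\label{eq-hybrid}
(M,R)=\left(\frac{Nt}{K_1K_2},\ \frac{K_2tL-tL^2}{t}+\frac{K_2S'}{F'}\right)
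\end{equation}
is achievable. So is the lower convex envelope of these points, $(0,K_1K_2)$ and $(N/L^2,0)$.
\hfill$\square$
\end{theorem}
\begin{proof}
Suppose that an integer occurs $g$ times in the PDA. By C3 its occurrences lie in distinct columns, and the row of any one of them has stars in the columns of the other $g-1$. So $g\leq t+1$ by C4. The PDA has $F'(K'-t)$ integer entries, whence
\begin{equation*}
\frac{S'}{F'}\geq\frac{K'-t}{t+1}=\frac{K_1-tL}{t+1}.
\end{equation*}
Thus the load in~\eqref{eq-direct} is at most the load in~\eqref{eq-hybrid}, and Theorem~\ref{th-direct} achieves~\eqref{eq-hybrid}.

For $M=0$, send the requested files. For $M=N/L^2$, use an MDS code as in~\cite{JHNS}: regard each file as the $L^2$ coefficients of a polynomial of degree less than $L^2$, over a field with at least $K$ elements. Give each cache-node the values of these polynomials at its own field element. Every user reads $L^2$ distinct evaluations and recovers all files by interpolation. Finally, splitting every file between two schemes (memory-sharing~\cite{MN}) gives the envelope.
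\end{proof}

\begin{remark}(\emph{Relation to~\cite{ZWCC}})
The statement in~\cite{ZWCC} assumes in addition Condition C5 and a Partition PDA, and has the same conclusion. For the MN PDA, \eqref{eq-hybrid} equals~\eqref{eq-direct}, which is~\cite[Theorem~5]{ZWCC}. Both statements concern memory and load only. Our proof uses subpacketization $K_1\binom{K'}{t}K_2^t$ whatever the PDA, while the construction in~\cite{ZWCC} uses $K_1F'K_2^t$, which can be smaller. The Appendix recovers the latter value whenever that construction is defined, and shows that C1--C5 do not always make it so.
\hfill$\square$
\end{remark}

\subsection{Example of the Direct Scheme in Theorem~\ref{th-direct}}
Take $(K_1,K_2,L,M,N)=(5,3,2,2,15)$, the running example of~\cite{ZWCC}, so that $t=2$. Each file is handled in five rounds that differ by a cyclic shift of the rows. We describe the first.
\begin{itemize}
\item {\bf Placement phase.} The packets are labelled by the $27$ words that have two letters from $\mathbb{Z}_3$ and one blank, written $\infty$. A word is laid along the rows $0,\ldots,4$. A blank occupies one row. A letter $y$ occupies two rows, and stores the packet in column $y$ of the first of them. For instance, $(\infty,1,0)$ is stored in $C_{1,1}$ and $C_{3,0}$, the word $(2,\infty,0)$ in $C_{0,2}$ and $C_{3,0}$, and $(2,1,\infty)$ in $C_{0,2}$ and $C_{2,1}$.

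\item {\bf Delivery phase.} A user that misses a packet writes its own column over the letter that occupies its row. Users $U_{0,2}$, $U_{2,1}$ and $U_{4,0}$ miss the three packets above, respectively, and all of them obtain the word $(2,1,0)$. The server sends
\begin{equation*}
W_{d(0,2),(\infty,1,0)}\oplus W_{d(2,1),(2,\infty,0)}\oplus W_{d(4,0),(2,1,\infty)}.
\end{equation*}
The overwritten letter need not be a blank. User $U_{1,2}$, which misses $(0,\infty,0)$, and user $U_{4,0}$, which misses $(2,\infty,1)$, both obtain $(2,\infty,0)$, and both are in the second row of their letter. They share the message
\begin{equation*}
W_{d(1,2),(0,\infty,0)}\oplus W_{d(4,0),(2,\infty,1)}.
\end{equation*}
\end{itemize}
In both messages, each user can read all terms except its own. A round has $27$ messages with three terms and $54$ with two, so the load is $81/27=3$, as in~\eqref{eq-direct}.

\section{Proof of Theorem~\ref{th-direct}}
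\label{sec-proof}
Let $K'=K_1-t(L-1)$. We use words of length $K'$ over the alphabet $\mathbb{Z}_{K_2}\cup\{\infty\}$. For $y\in\mathbb{Z}_{K_2}$, put $y-\infty:=\infty$, and define the \emph{heights} $h(y):=L$ and $h(\infty):=1$. Then for every $y\in\mathbb{Z}_{K_2}$ and every letter $b$,
\begin{equation}
\label{eq-letters}
y-(y-b)=b,\qquad h(y-b)=h(b).
\end{equation}
Let $\supp(\mathbf{w}):=\{k\ |\ w_k\neq\infty\}$, and let $\mathcal{V}_m$ be the set of words whose support has size $m$. Thus $|\mathcal{V}_m|=\binom{K'}{m}K_2^m$.

The scheme has one round for each $r\in\mathbb{Z}_{K_1}$. In round $r$, the $k^{\text{th}}$ letter of a word $\mathbf{w}$ starts at row
\begin{equation*}
\rho_k(\mathbf{w}):=r+\sum_{i<k}h(w_i)\ \in\mathbb{Z}_{K_1}.
\end{equation*}
The heights of a word $\mathbf{w}\in\mathcal{V}_t$ add up to $tL+(K'-t)=K_1$. So every row $x$ can be written in exactly one way as
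\begin{equation}
\label{eq-row}
x=\rho_k(\mathbf{w})+a,\qquad k\in[K'],\quad 0\leq a<h(w_k).
\end{equation}

\subsection{Caching Strategy for Cache-nodes}
Cut each file $W_n$ into $F=K_1|\mathcal{V}_t|$ packets $W^{(r)}_{n,\mathbf{w}}$, where $r\in\mathbb{Z}_{K_1}$ and $\mathbf{w}\in\mathcal{V}_t$. Store $W^{(r)}_{n,\mathbf{w}}$ in the $t$ distinct cache-nodes
\begin{equation}
\label{eq-place}
C_{\rho_k(\mathbf{w}),\,w_k},\qquad k\in\supp(\mathbf{w}).
\end{equation}
Translating the grid by $(\alpha,\beta)$ amounts to adding $\alpha$ to $r$ and $\beta$ to all finite letters, which permutes the labels $(r,\mathbf{w})$. Hence all $K$ cache-nodes hold the same amount, namely $Nt/K$ files.

\subsection{Delivery Strategy}
Fix a round $r$. For every triple $(\mathbf{v},a,b)$ in
\begin{equation}
\label{eq-index}
\Big(\mathcal{V}_t\times[0:L)\times[L:K_2)\Big)\ \cup\ \Big(\mathcal{V}_{t+1}\times\{0\}\times\{\infty\}\Big),
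\end{equation}
the server broadcasts
\begin{equation}
\label{eq-message}
X_{\mathbf{v},a,b}:=\bigoplus_{i\in\supp(\mathbf{v})}W^{(r)}_{d(\rho_i(\mathbf{v})+a,\,v_i),\ \mathbf{v}[i\leftarrow v_i-b]}.
\end{equation}
Each word $\mathbf{v}[i\leftarrow v_i-b]$ here lies in $\mathcal{V}_t$, so it labels a packet. All rounds have the same number of messages, and $K'-t=K_1-tL$, so the load is
\begin{equation*}
\frac{L(K_2-L)|\mathcal{V}_t|+|\mathcal{V}_{t+1}|}{|\mathcal{V}_t|}=L(K_2-L)+\frac{K_2(K_1-tL)}{t+1}.
\end{equation*}

\subsection{Decodability}
Fix a user $U_{x,y}$ and a packet $W^{(r)}_{d(x,y),\mathbf{w}}$ of its file. Take $k$ and $a$ from~\eqref{eq-row}, and put
\begin{equation*}
b:=y-w_k,\qquad \mathbf{v}:=\mathbf{w}[k\leftarrow y].
\end{equation*}
By~\eqref{eq-letters}, $w_k=y-b$ and
\begin{equation}
\label{eq-key}
0\leq a<h(b)\leq L.
\end{equation}
If $b\in[0:L)$, the user reads the packet from $C_{\rho_k(\mathbf{w}),w_k}=C_{x-a,y-b}$.

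Otherwise $(\mathbf{v},a,b)$ belongs to~\eqref{eq-index}: to the first set if $w_k$ is finite, and to the second if $w_k=\infty$. The words $\mathbf{v}$ and $\mathbf{w}$ agree before position $k$, so $\rho_k(\mathbf{v})+a=x$. Therefore the term $i=k$ of $X_{\mathbf{v},a,b}$ is the wanted packet.

Any other term is labelled by a word $\mathbf{u}=\mathbf{v}[i\leftarrow v_i-b]$ with $i\neq k$. Since $u_k=y$, it is stored in $C_{\rho_k(\mathbf{u}),y}$. Passing from $\mathbf{v}$ to $\mathbf{u}$ changes only the $i^{\text{th}}$ height, from $L$ to $h(b)$, so
\begin{equation*}
x-\rho_k(\mathbf{u})=\begin{cases}a&\text{if } i>k,\\ a+L-h(b)&\text{if } i<k.\end{cases}
\end{equation*}
Both values lie in $[0:L)$ by~\eqref{eq-key}. Thus the user reads every other term, cancels it, and obtains its packet. This proves Theorem~\ref{th-direct}.

\begin{remark}(\emph{Caching gains})
The cache-nodes in~\eqref{eq-place} are cyclically at least $L$ rows apart, so no user reads a packet twice and the local caching gain is maximum. The messages indexed by the two sets in~\eqref{eq-index} serve $t$ and $t+1$ users. They are the Type~I and Type~II messages of~\cite{ZWCC}, respectively.
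\hfill$\square$
\end{remark}

\section{Conclusion}
\label{sec-con}
We derived the hybrid theorem of~\cite{ZWCC} from the placement~\eqref{eq-place}, the message formula~\eqref{eq-message} and a count of the entries of a PDA. The proof uses little about the columns. If they form any finite abelian group $\mathcal{G}$, and $b$ in~\eqref{eq-access} ranges over a subset $\mathcal{B}$ containing $0$, we only have to replace $[L:K_2)$ by $\mathcal{G}\setminus\mathcal{B}$ in~\eqref{eq-index}. This gives the load $L(|\mathcal{G}|-|\mathcal{B}|)+|\mathcal{G}|\frac{K_1-tL}{t+1}$ at $M=\frac{Nt}{K_1|\mathcal{G}|}$, and so covers rectangular access windows and grids of higher dimension.

\appendices
\section{Subpacketization and Condition C5}
Let $\mathbf{P}$ be a PDA as in Theorem~\ref{th-hybrid}. Give its stars height $L$ and its integers height $1$. As in~\eqref{eq-row}, each row of $\mathbf{P}$ then cuts $\mathbb{Z}_{K_1}$ into intervals, starting at $r$. Call the interval of a star a \emph{band}, and the single grid row of an integer entry its \emph{location}. Condition C5 of~\cite{CWLZC,ZWCC} and a strengthening of it read as follows; neither depends on $r$.
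\begin{itemize}
\item C5. For each integer entry, the locations of the other entries with the same integer lie in bands of its PDA row.
\item C5$^+$. Moreover, these locations lie in pairwise distinct bands.
\end{itemize}
The Type~II rule in~\cite[Section~VI-C]{ZWCC} assigns a different band to each of those other entries, so it presupposes C5$^+$. The next proof is that rule in our notation.

\begin{proposition}
If $\mathbf{P}$ satisfies C1--C4 and C5$^+$, then~\eqref{eq-hybrid} is achievable with subpacketization $K_1F'K_2^t$.
\hfill$\square$
\end{proposition}
\begin{proof}
In each round, label the packets by pairs $(j,\mathbf{w})$, where $j\in[F']$ and $\supp(\mathbf{w})$ is the set of star positions of row $j$. Place them by~\eqref{eq-place}; the memory is again $Nt/K$ by translation. Messages~\eqref{eq-message} with finite $b$ do not change the support, so they can be sent separately for each $j$. By Section~\ref{sec-proof}, every user in a band of row $j$ then has all its packets $(j,\mathbf{w})$.

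Next, let an integer occur in the PDA rows $j_1,\ldots,j_g$, at locations $x_1,\ldots,x_g$, where $g\leq t+1$. For each $\mathbf{e}\in\mathbb{Z}_{K_2}^{t+1}$, send
\begin{equation*}
\bigoplus_{i\in[g]}W^{(r)}_{d(x_i,e_i),\,(j_i,\mathbf{w}^i)}.
\end{equation*}
Here $\mathbf{w}^i$ has the letter $e_l$ at the star of row $j_i$ whose band contains $x_l$, for each $l\in[g]\setminus\{i\}$, and has $e_{g+1},\ldots,e_{t+1}$ in order at the remaining stars. It is well defined by C5$^+$. User $U_{x_i,e_i}$ can read all terms but the $i^{\text{th}}$. As $\mathbf{e}$ varies, $(e_i,\mathbf{w}^i)$ runs over all pairs of a column and a word of row $j_i$, so all remaining packets are delivered. A round has $F'K_2^t$ packets per file and $F'K_2^tL(K_2-L)+S'K_2^{t+1}$ messages, which gives~\eqref{eq-hybrid}.
\end{proof}

\begin{example}
Conditions C1--C5 do not imply C5$^+$. Let $L=2$, $t=3$, $K'=5$ and $K_1=8$. Take ten PDA rows, with stars on the ten $3$-subsets of $[5]$. Put the integer $1$ in the three entries shown below (with $r=0$), and the integers $2,\ldots,18$ once each in the other non-star entries.
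\begin{equation*}
\begin{array}{ccccc|c|c}
\multicolumn{5}{c|}{\text{PDA row}}&\text{location of }1&\text{bands}\\ \hline
{*}&1&*&*&\cdot&2&\{0,1\},\{3,4\},\{5,6\}\\
\cdot&*&1&*&*&3&\{1,2\},\{4,5\},\{6,7\}\\
{*}&*&*&1&\cdot&6&\{0,1\},\{2,3\},\{4,5\}
\end{array}
\end{equation*}
This $(5,10,6,18)$ PDA satisfies C1--C5, but the locations $2$ and $3$ share a band of the last row shown. So the Type~II rule of~\cite{ZWCC} is not defined for it. Theorem~\ref{th-hybrid} shows that the tradeoff stated in~\cite{ZWCC} holds for such PDAs as well.
\hfill$\square$
\end{example}

\end{document}
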